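# The cohomological dimension of groups of mapping classes with trivial Ceresa class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mapping class group of a closed oriented surface of genus $g\ge 3$ carries a twisted cohomology class of degree one that extends the Johnson homomorphism and is the topological invariant of the Ceresa cycle. We determine the largest virtual cohomological dimension of a subgroup on which this class vanishes rationally. It is $3g-3$, whereas the whole group has $4g-5$. The reason is that the quotient of Teichmüller space by such a subgroup is a Stein space, even when the subgroup maps onto a subgroup of finite index of the symplectic group. We also treat pointed surfaces.

## Introduction

Let $S$ be a closed connected oriented surface of genus $g\ge3$ and let $\Gamma$ be its mapping class group. This group acts properly on Teichmüller space $\mathcal T$, a contractible complex manifold of dimension $3g-3$. Harer [14] proved by means of cell decompositions that the virtual cohomological dimension of $\Gamma$ is $4g-5$. Bestvina, Bux and Margalit [2] found the cohomological dimensions of the Torelli group $\mathcal I$ and of the Johnson kernel $\mathcal K$, namely $3g-5$ and $2g-3$. Both of these act trivially on $H=H_1(S;\mathbb Z)$. Much less is known about subgroups of infinite index that have a large image in $\operatorname{Sp}(H)$.

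A natural supply of such subgroups comes from the *Ceresa class*, an element of $H^1(\Gamma;\wedge^3H_{\mathbb Q}/H_{\mathbb Q})$. Up to a factor it is Morita's extension [17] of the Johnson homomorphism [15], and Hain [10] identified it with the monodromy of the normal function of the Ceresa cycle. It vanishes on the hyperelliptic mapping class group, whose virtual cohomological dimension is $2g-1$. Its vanishing in non-hyperelliptic situations has been studied in [3] and [6]. We ask how large, in the sense of cohomological dimension, a subgroup with vanishing Ceresa class can be. We know of no earlier general bound better than Harer's.

Theorem (6.2) gives the answer, $3g-3$, together with its analogues for pointed surfaces. The maximum is attained by the group of mapping classes that commute with a hyperelliptic involution modulo $\mathcal K$. The image of this group in $\operatorname{Sp}(H)$ has finite index, and every larger group either contains it with finite index or has finite index in $\Gamma$.

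The upper bound follows from an analytic statement, theorem (5.1): if the Ceresa class vanishes on $\Delta\subset\Gamma$, then $\Delta\backslash\mathcal T$ is a Stein space. In this sense the Ceresa class accounts for the entire excess $g-2$ of Harer's number over the complex dimension.

The proof rests on a function on the moduli space introduced by Hain and Reed [13]. We show that its failure to be plurisubharmonic is made good by the squared Hodge norm of a real lift of the normal function. The closest earlier work known to us is that of Hain [11], [12], who uses the same line bundle relation to study subvarieties of the moduli space, among them those along which the normal function is constant. Our estimate (4.3) is an instance of the positivity of height jumps, for which see Brosnan and Pearlstein [4]; we give a direct proof. Bounding cohomological dimensions of the moduli space by the Levi form of an exhaustion function is the method of Mondello [16].

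We have not found our question posed in print, and there are two related ones that we do not settle. The first is the exact dimension of each individual maximal subgroup with trivial Ceresa class. The second is the dimension of framed mapping class groups, whose homology is studied in [5]. See (6.6).

Section 1 collects facts on Stein spaces and Teichmüller spaces. In section 2 we compute the Levi form of the norm of a normal function. Section 3 introduces the Ceresa class and the groups on which it vanishes, and in section 4 we show that the function of Hain and Reed is proper. The Stein property is proved in section 5, and section 6 draws the topological consequences.

Throughout, $g\ge 3$ and $P\subset S$ is a possibly empty set of $n$ points. We write $\Gamma(S,P)$ for the pure mapping class group and $\mathcal T(S,P)$ for the Teichmüller space, and we omit $(S,P)$ when $P$ is empty. An *exhaustion* is a real function whose sublevel sets $\{f\le c\}$ are compact.

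## 1. Stein spaces and Teichmüller spaces

**(1.1)** We use the following standard facts; see [8] for (a) and (b), [18] for (c) and [1] for (d).

- (a) A complex manifold with a smooth strictly plurisubharmonic exhaustion is Stein.
- (b) If $X$ is Stein, then so are the total space of a holomorphic vector bundle over $X$, the quotient of $X$ by a finite group, and every complex space with a finite holomorphic map to $X$.
- (c) An unramified covering of a Stein manifold is Stein.
- (d) A Stein manifold of complex dimension $d$ has the homotopy type of a CW complex of dimension at most $d$.

We need a slight extension of (a).

**(1.2) Lemma.** *Let $Y$ be a closed complex submanifold of a complex manifold $X$. Suppose that $X$ has a smooth plurisubharmonic exhaustion $f$ whose Levi form is positive definite on $T_xX$ for $x\notin Y$ and on $T_yY$ for $y\in Y$. Then $X$ is Stein.*

*Proof.* Choose a locally finite family of charts covering $Y$, in the $j$-th of which $Y$ is given by the vanishing of coordinates $z_{j1},z_{j2},\dots$. Choose smooth functions $\chi_j\ge0$, compactly supported in these charts, with $\sum\chi_j>0$ on $Y$. Put $\psi=\sum_{j,k}\chi_j|z_{jk}|^2$.

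At a point of $Y$ the Levi form of $\psi$ is $\sum\chi_j|dz_{jk}|^2$, which is positive on every vector not tangent to $Y$. Hence it is positive on every nonzero null vector of the Levi form of $f$. By compactness, there is for every integer $m$ a number $A_m\ge1$ such that $A\,i\partial\bar\partial f+i\partial\bar\partial\psi>0$ on $\{f\le m\}$ for all $A\ge A_m$.

As $f$ is bounded below, we can choose a smooth convex function $\rho$ with $\rho'\ge A_m$ on $[m-1,m]$ for every such interval that meets the range of $f$. Then $\rho\circ f+\psi$ is a strictly plurisubharmonic exhaustion. ∎

**(1.3)** The space $\mathcal T(S,P)$ is a contractible complex manifold of dimension $3g-3+n$. The kernel of the action of $\Gamma(S,P)$ on $H_1(S;\mathbb Z/3)$ acts freely on it. For a subgroup $\Delta\subset\Gamma(S,P)$ we write $\Delta[3]$ for its intersection with this kernel. So $\Delta[3]\backslash\mathcal T(S,P)$ is a manifold and a classifying space for $\Delta[3]$.

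Let $\lambda$ be the determinant of the bundle of holomorphic $1$-forms over $\mathcal T$, with its $L^2$-metric, and let $\omega_\lambda$ be its Chern form. This form is the pull-back under the period map of a Kähler form on the Siegel upper half space.

By Max Noether's theorem, the products of holomorphic $1$-forms on a non-hyperelliptic curve span the quadratic differentials. On a hyperelliptic curve they span the invariant ones. So $\omega_\lambda\ge0$, and $\omega_\lambda$ is positive definite off the hyperelliptic locus and on the tangent spaces of that locus. The hyperelliptic locus is a closed submanifold of $\mathcal T$.

## 2. Normal functions

**(2.1)** Let $B$ be a simply connected complex manifold. Let $V$ be a lattice with an alternating form $Q$, underlying a polarized variation of Hodge structure of weight $-1$ over $B$. We denote the Hodge filtration by $F^\bullet$, and the Hodge metric and norm by $\langle\ ,\ \rangle$ and $\|\ \|$.

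On a holomorphic disk in $B$ with coordinate $t$, differentiation of $V_{\mathbb C}$-valued functions decomposes as
$$\partial_t=D_t+\theta,\qquad \partial_{\bar t}=D_{\bar t}+\theta^* .$$
Here $D$ is a real connection that preserves the Hodge decomposition and the Hodge metric. The operator $\theta$ maps $V^{p,q}$ to $V^{p-1,q+1}$ and commutes with $D_{\bar t}$, and $\theta^*$ is both its adjoint and its complex conjugate [9].

A *normal function* is a holomorphic section of the bundle of tori $V_{\mathbb C}/(F^0+V)$ whose local holomorphic lifts $f$ to $V_{\mathbb C}$ have their derivatives in $F^{-1}$. The projection $V_{\mathbb R}\to V_{\mathbb C}/F^0$ is bijective. So a normal function has a *real lift*, a smooth map $\xi:B\to V_{\mathbb R}$ that is unique up to an element of $V$.

Locally we may choose $f$ such that $\xi-f$ is a smooth section of $F^0$. Then $\xi_{\bar t}\in F^0$ and $\xi_t\in F^{-1}$. As these two derivatives are complex conjugate, we find
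$$\xi_t\in V^{-1,0},\qquad \xi_{\bar t}\in V^{0,-1}.\tag{$*$}$$

We denote by $\omega_\xi$ the semipositive $(1,1)$-form on $B$ that restricts to $i\|\xi_t\|^2\,dt\wedge d\bar t$ on every disk. If $Q$ is regarded as a constant $2$-form on $V_{\mathbb R}$, then $(*)$ shows that $\xi^*Q$ is a nonzero constant real multiple of $\omega_\xi$.

The next proposition extends the classical formula [9] for the Hodge norm of a flat section.

**(2.2) Proposition.** *For every $u\in V_{\mathbb R}$ we have $i\partial\bar\partial\,\|\xi-u\|^2\ge\omega_\xi$.*

*Proof.* We shall only use $(*)$ and the fact that $\xi$ is real. Both hold for $\xi-u$ as well, so we may take $u=0$. We work on a disk.

The mixed derivative $\xi_{t\bar t}$ can be written in two ways:
$$D_{\bar t}\xi_t+\theta^*\xi_t=\theta\xi_{\bar t}+D_t\xi_{\bar t}.$$
By $(*)$, the first term on either side has type $(-1,0)$ and the second has type $(0,-1)$. Hence $D_{\bar t}\xi_t=\theta\xi_{\bar t}$. It follows that
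$$D_{\bar t}D_t\xi=D_{\bar t}(\xi_t-\theta\xi)=\theta\xi_{\bar t}-\theta(\xi_{\bar t}-\theta^*\xi)=\theta\theta^*\xi .$$
Conjugation gives $D_tD_{\bar t}\xi=\theta^*\theta\xi$. Since $D$ preserves the metric,
$$
\begin{aligned}
\partial_{\bar t}\partial_t\|\xi\|^2
&=\|D_t\xi\|^2+\|D_{\bar t}\xi\|^2+\langle D_{\bar t}D_t\xi,\xi\rangle+\langle\xi,D_tD_{\bar t}\xi\rangle\\
&=\|D_t\xi\|^2+\|D_{\bar t}\xi\|^2+\|\theta^*\xi\|^2+\|\theta\xi\|^2 .
\end{aligned}
$$
Conjugate vectors have the same norm, so this equals
$$2\|\xi_t-\theta\xi\|^2+2\|\theta\xi\|^2\ \ge\ \|\xi_t\|^2 .\qquad∎$$

**(2.3)** Suppose that a group $G$ acts on $B$ and on $(V,Q)$, compatibly with the Hodge structures and with the normal function. Then
$$c(\gamma):=\xi(\gamma b)-\gamma\xi(b)$$
lies in $V$ and is therefore independent of $b\in B$. It is a cocycle, and
$$\gamma*u:=\gamma u+c(\gamma)$$
defines an affine action of $G$ on $V_{\mathbb R}$ for which $\xi$ is equivariant.

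The class of $c$ in $H^1(G;V_{\mathbb Q})$ vanishes on a subgroup if and only if that subgroup fixes a point of $V_{\mathbb Q}$ for the affine action. We write $G_u$ for the stabilizer of $u\in V_{\mathbb Q}$. The function $\|\xi-u\|^2$ is invariant under $G_u$.

**(2.4) Lemma.** *Let $u\in V_{\mathbb Q}$, let $K\subset B$ be compact and let $R>0$. Then the set of $b\in GK$ with $\|\xi(b)-u\|_b\le R$ is contained in $G_uK'$ for some compact $K'\subset B$.*

*Proof.* If $b=\gamma k$ with $k\in K$, then
$$\|\xi(b)-u\|_b=\|\xi(k)-\gamma^{-1}*u\|_k .$$
As $K$ is compact, the inequality confines $\gamma^{-1}*u$ to a bounded subset of $V_{\mathbb R}$. If $u\in\frac1NV$, then the whole orbit of $u$ lies in $\frac1NV$. So $\gamma^{-1}*u$ takes only finitely many values. This means that $\gamma$ lies in one of finitely many cosets $G_u\gamma_j$, and we take $K'=\bigcup_j\gamma_jK$. ∎

## 3. The Ceresa class

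**(3.1)** Embed $H$ in $\wedge^3H$ by taking the exterior product with the symplectic element of $\wedge^2H$, and put $U=\wedge^3H/H$. This is a lattice, and $U_{\mathbb Q}$ is an irreducible representation of the symplectic group. After a Tate twist, $U$ underlies a $\Gamma$-equivariant polarized variation of Hodge structure of weight $-1$ over $\mathcal T$.

The Ceresa cycle of a curve $C$ is the difference of $C$ and its image under $-1$ in the Jacobian. Its Abel–Jacobi invariant defines a $\Gamma$-equivariant normal function for this variation [10], [13]. From now on $\xi:\mathcal T\to U_{\mathbb R}$ denotes a real lift of it, and $c$ the associated cocycle. The *Ceresa class* is the class of $c$ in $H^1(\Gamma;U_{\mathbb Q})$. We use the same name for its pull-back to $\Gamma(S,P)$.

Johnson [15] defined a surjective equivariant homomorphism $\tau:\mathcal I\to U$. Its kernel $\mathcal K$ contains the Dehn twists about separating curves. Up to a sign convention, the restriction of $c$ to $\mathcal I$ is $2\tau$ [10]. In particular, $\mathcal K$ is the kernel of the affine action of $\Gamma$ on $U_{\mathbb Q}$.

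By (2.3), the Ceresa class vanishes on a subgroup of $\Gamma$ precisely when that subgroup is contained in $\Gamma_u$ for some $u\in U_{\mathbb Q}$. These stabilizers are large.

**(3.2) Proposition.** *Let $u\in U_{\mathbb Q}$. Then $\Gamma_u\cap\mathcal I=\mathcal K$, and the image of $\Gamma_u$ in $\operatorname{Sp}(H)$ has finite index. If $\Gamma_u\subset\Delta\subset\Gamma$, then exactly one of these two inclusions has finite index.*

*Proof.* The Torelli group acts on $U_{\mathbb Q}$ through the translations by $2U$. This gives the first assertion and shows that $\Gamma_u$ has infinite index in $\Gamma$.

The orbit of $u$ is finite modulo $2U$. So the $\gamma$ with $\gamma*u\in u+2U$ form a subgroup of finite index. Each of them can be corrected by an element of $\mathcal I$ so as to fix $u$, and this gives the second assertion.

If $\tau(\Delta\cap\mathcal I)=0$, then $\Delta/\mathcal K$ embeds in $\operatorname{Sp}(H)$, so that $\Gamma_u$ has finite index in $\Delta$. Otherwise $\tau(\Delta\cap\mathcal I)$ is a nonzero subgroup of $U$, invariant under a Zariski dense subgroup of the symplectic group. It then has finite index in $U$, and so $\Delta$ has finite index in $\Gamma$. ∎

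**(3.3) Example.** A hyperelliptic involution $\iota$ acts as $-1$ on $U$. Its affine action is therefore the reflection in a point $u_\iota\in\frac12U$. An affine map fixes this point if and only if it commutes with the reflection. Thus
$$\Gamma_\iota:=\Gamma_{u_\iota}=\{\gamma\in\Gamma:\ [\gamma,\iota]\in\mathcal K\}.$$

**(3.4)** For $p\in S$, the divisor class $(2g-2)p-K_C$ defines an equivariant normal function over $\mathcal T(S,\{p\})$ for the variation $H$. Its class in $H^1(\Gamma(S,\{p\});H_{\mathbb Q})$ is the *Earle class at $p$* (see [11]). For $p\in P$ we use the same name for its pull-back to $\Gamma(S,P)$.

## 4. The function of Hain and Reed

Hain and Reed pull back the metrized biextension line bundle along the Ceresa normal function and identify the result with a power of $\lambda$. We need the following part of their work.

**(4.1) Theorem** (Hain–Reed [13]). *The line bundle $\lambda^{\otimes(8g+4)}$ over $\mathcal T$ has a smooth $\Gamma$-invariant Hermitian metric $\|\ \|'$ whose Chern form is a constant multiple of $\xi^*Q$. Define a function $\beta$ on $\mathcal M_g=\Gamma\backslash\mathcal T$ by*
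$$\beta=\log\|s^{8g+4}\|'-(8g+4)\log\|s\| ,$$
*where $s$ is any local generator of $\lambda$.*

*Let $(C_t)$ be a family of stable curves over a disk with smooth total space, such that $C_t$ is smooth for $t\ne0$ and $C_0$ has a single node. Then*
$$\beta(C_t)=m\log\frac1{|t|}+O\Big(\log\log\frac1{|t|}\Big).$$
*Here $m=g$ if $C_0$ is irreducible, and $m=4h(g-h)$ if $C_0$ has components of genera $h$ and $g-h$.*

**(4.2)** By (2.1), the Chern form of $\|\ \|'$ equals $a\,\omega_\xi$ for some real constant $a$. The space $\mathcal M_g$ contains a complete curve, and $\lambda$ has positive degree on it. Since $\omega_\xi\ge 0$, it follows that $a>0$. With the usual normalization of Chern forms,
$$\frac i\pi\,\partial\bar\partial\beta=(8g+4)\,\omega_\lambda-a\,\omega_\xi .$$

Theorem (4.1) describes $\beta$ only along individual disks that meet the boundary at a curve with one node. The sign of $a$ turns this into a uniform estimate.

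**(4.3) Proposition.** *The function $\beta$ is an exhaustion of $\mathcal M_g$.*

*Proof.* The Deligne–Mumford compactification is compact, so it suffices to show that $\beta$ tends to $+\infty$ at each of its boundary points.

Let such a point be represented by a stable curve with $k\ge1$ nodes. Take for the base of its universal deformation a neighbourhood of a small closed polydisk $\{|t_j|\le r,\ j=1,\dots,3g-3\}$, in which the $j$-th node is deformed as $xy=t_j$ for $j\le k$. Put $\ell_j=\log(1/|t_j|)$ for $j\le k$. Let $m_j>0$ be the constant of (4.1) for the curves that retain only the $j$-th node.

Let $s$ be the exterior product of a normalized basis of the sections of the relative dualizing sheaf. Up to a constant factor, $\|s\|^2$ is the determinant of the imaginary part of the period matrix. That imaginary part is the sum of a bounded matrix and a linear combination of $\ell_1,\dots,\ell_k$ with constant matrix coefficients. Therefore
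$$\log\|s\|\le \tfrac g2\log(\ell_1+\dots+\ell_k)+O(1)\tag{$**$}$$
uniformly on the polydisk. Along a single family as in (4.1) we have $\log\|s\|=O(\log\log(1/|t|))$. For these classical facts see [7].

On the part of the polydisk where $t_1\cdots t_k\ne0$, consider
$$v=-\log\|s^{8g+4}\|'+\sum_{j\le k}m_j\ell_j .$$
This function is plurisubharmonic, because $a\,\omega_\xi\ge0$ and the $\ell_j$ are pluriharmonic.

Fix $j\le k$ and fix all coordinates except $t_j$, with $t_i\neq0$ for the other indices $i\le k$. This gives a family as in (4.1), along which $v=O(\log\ell_j)$. So for every $\varepsilon>0$ the subharmonic function $v-\varepsilon\ell_j$ tends to $-\infty$ as $t_j\to0$. We apply the maximum principle and let $\varepsilon\to0$. This shows that on the punctured disk $v$ is at most its maximum on the circle $|t_j|=r$.

Doing this successively for $j=1,\dots,k$, we find that $v$ is bounded above by its maximum on the compact set where $|t_1|=\dots=|t_k|=r$. Together with $(**)$ this yields
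$$\beta\ \ge\ \sum_{j\le k}m_j\ell_j-g(4g+2)\log(\ell_1+\dots+\ell_k)-O(1).$$
The right hand side tends to $+\infty$ at the origin. ∎

## 5. Stein coverings

**(5.1) Theorem.** *If the Ceresa class vanishes on a subgroup $\Delta\subset\Gamma$, then $\Delta\backslash\mathcal T$ is a Stein space.*

*Proof.* We have $\Delta\subset\Gamma_u$ for some $u\in U_{\mathbb Q}$. The manifold $\Delta[3]\backslash\mathcal T$ is an unramified covering of
$$X_0:=\Gamma_u[3]\backslash\mathcal T,$$
and $\Delta\backslash\mathcal T$ is its quotient by a finite group. By (1.1) it is therefore enough to prove that $X_0$ is Stein.

The smooth function
$$\Phi=\beta+\pi a\,\|\xi-u\|^2$$
on $\mathcal T$ is invariant under $\Gamma_u$, and so descends to $X_0$.

We first check that $\Phi$ is an exhaustion of $X_0$. By (4.3), $\beta$ is bounded below. So on a sublevel set of $\Phi$ both $\beta$ and $\|\xi-u\|$ are bounded above. By (4.3) again, the first bound places this set inside $\Gamma K$ for some compact $K\subset\mathcal T$. By (2.4), the second then places it inside $\Gamma_uK'$ for some compact $K'$. As $\Gamma_u[3]$ has finite index in $\Gamma_u$, its image in $X_0$ is compact.

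Next, (4.2) and (2.2) give
$$\frac i\pi\,\partial\bar\partial\Phi\ \ge\ (8g+4)\,\omega_\lambda-a\,\omega_\xi+a\,\omega_\xi=(8g+4)\,\omega_\lambda .$$
By (1.3), lemma (1.2) now applies to $\Phi$, with $Y$ the hyperelliptic locus in $X_0$. ∎

**(5.2) Theorem.** *Let $p\in P$. If the Ceresa class and the Earle class at $p$ both vanish on a subgroup $\Delta\subset\Gamma(S,P)$, then $\Delta\backslash\mathcal T(S,P)$ is a Stein space.*

*Proof.* Let $u\in U_{\mathbb Q}$ and $y\in H_{\mathbb Q}$ be fixed by the two affine actions of $\Delta$. Let $X_0$ be the Stein manifold of the previous proof, and let $G\subset\Gamma(S,\{p\})$ be the preimage of $\Gamma_u[3]$. Then $G\backslash\mathcal T(S,\{p\})$ is the universal curve over $X_0$, and in particular it is proper over $X_0$. Put
$$X_1=G_y\backslash\mathcal T(S,\{p\}).$$

Let $\zeta$ be the real lift of the normal function of (3.4). Let $E\to X_0$ be the holomorphic vector bundle with fibres $H_{\mathbb C}/F^0$. The class of $\zeta-y$ modulo $F^0$ is holomorphic and $G_y$-equivariant, so it defines a holomorphic map $X_1\to E$ over $X_0$.

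This map is proper, by (2.4) and the properness of the universal curve. A fibre of $X_1\to X_0$ is an unramified covering of a curve $C$. On each of its components, our map is a translate of a lift of the nonconstant map $x\mapsto(2g-2)x-K_C$ to the Jacobian. So $X_1\to E$ has discrete fibres and is finite. Hence $X_1$ is Stein by (1.1b).

We now add the remaining points one at a time. Let $P_k\subset P$ be an increasing sequence of subsets with $|P_k|=k$ and $P_1=\{p\}$. Let $X_k$ be the quotient of $\mathcal T(S,P_k)$ by the preimage of $G_y$. Then $X_{k+1}$ is the complement, in the universal curve $\varpi:\mathcal C\to X_k$, of the divisor $Z$ formed by the $k$ marked sections.

For $m\ge 2g+1$ the line bundle $\mathcal O(mZ)$ is very ample on the fibres, and $\varpi_*\mathcal O(mZ)$ is a vector bundle whose formation commutes with base change. Evaluation of functions embeds $\mathcal C-Z$ as a closed submanifold of the dual vector bundle. So $X_{k+1}$ is Stein if $X_k$ is.

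It follows that $X_n$ is Stein. Since $\Delta[3]\backslash\mathcal T(S,P)$ is an unramified covering of $X_n$, we conclude as before. ∎

**(5.3) Corollary.** *Consider a family of smooth curves of genus $g$ over a connected reduced complex space $B$, and suppose that the Ceresa class pulls back to zero in $H^1(B;U_{\mathbb Q})$. If the classifying map $B\to\mathcal M_g$ is finite, then $B$ is Stein. If $B$ has no nonconstant holomorphic functions, then the classifying map is constant.*

*Proof.* Let $\Delta\subset\Gamma$ be the monodromy group. Inflation is injective in degree one, so the Ceresa class vanishes on $\Delta$. The classifying map therefore factors through the Stein space $\Delta\backslash\mathcal T$. In the first case $B\to\Delta\backslash\mathcal T$ is finite. In the second it is constant, because holomorphic functions separate the points of a Stein space. ∎

## 6. Cohomological dimension

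**(6.1) Lemma.** *The group $\Gamma(S,P)$ contains a free abelian subgroup of rank $3g-3+n$ on which the Ceresa class and all the Earle classes vanish.*

*Proof.* Choose $g$ disjoint one-holed tori $T_1,\dots,T_g$ in $S-P$. The remainder of $S-P$ is a sphere with $g+n$ holes, and we decompose it into pairs of pants. Together with the boundaries of the $T_i$, this gives $2g-3+n$ disjoint curves. Let $G$ be generated by the Dehn twists about these curves and by the mapping classes supported in the $T_i$.

The mapping class group of a one-holed torus has a central element that acts as $-1$ on its first homology. The product of these elements over all $i$ is central in $G$, and it acts as $-1$ on both $H$ and $U$. A central element acts trivially on group cohomology, so
$$H^1(G;U_{\mathbb Q})=H^1(G;H_{\mathbb Q})=0.$$

Adding a nonseparating curve in each $T_i$ gives a pants decomposition of $S-P$. The $3g-3+n$ twists about its curves lie in $G$ and generate a free abelian group of that rank. ∎

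**(6.2) Theorem.** *Let $g\ge3$.*

1. *The maximum of the virtual cohomological dimensions of the subgroups of $\Gamma$ on which the Ceresa class vanishes is $3g-3$. It is attained by the group $\Gamma_\iota$ of (3.3).*
2. *For $n\ge1$, the corresponding maximum for subgroups of $\Gamma(S,P)$ is $3g-2+n$.*
3. *For $p\in P$, the maximum for subgroups of $\Gamma(S,P)$ on which the Earle class at $p$ vanishes as well is $3g-3+n$.*

For comparison, Harer's values for the full groups are $4g-5$ if $n=0$ and $4g-4+n$ if $n\ge1$.

*Proof.* In cases (1) and (3), the classifying space $\Delta[3]\backslash\mathcal T(S,P)$ is a Stein manifold of dimension $3g-3+n$, by (5.1) and (5.2). So (1.1d) gives the upper bounds, and (6.1) shows that they are attained.

To treat $\Gamma_\iota$, choose $g$ disjoint $\iota$-invariant curves with connected complement, for instance every second curve of a standard symmetric chain. The twists about them commute with $\iota$. Enclose these curves in disjoint one-holed tori, and complete to a pants decomposition as in the proof of (6.1). The $2g-3$ added curves are separating, so their twists lie in $\mathcal K$. Hence $\Gamma_\iota$ contains $\mathbb Z^{3g-3}$.

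For (2), let $\Pi$ be the kernel of $\Gamma(S,P)\to\Gamma$. By the Birman exact sequence, $\Pi$ is an iterated extension of one closed surface group and $n-1$ finitely generated nontrivial free groups. It is thus a duality group of dimension $n+1$.

If the Ceresa class vanishes on $\Delta\subset\Gamma(S,P)$, then it vanishes on the image of $\Delta$ in $\Gamma$, since inflation is injective in degree one. Part (1) then bounds the virtual cohomological dimension of $\Delta$ by $(3g-3)+(n+1)$. Conversely, take the subgroup $\mathbb Z^{3g-3}\subset\Gamma$ of (6.1). Its preimage in $\Gamma(S,P)$ is an extension of duality groups, and so has cohomological dimension exactly $(3g-3)+(n+1)$. ∎

**(6.3) Corollary.** *Let an oriented $S$-bundle over a connected CW complex $B$ have vanishing Ceresa class in $H^1(B;U_{\mathbb Q})$. Then for every $\mathbb Q\Gamma$-module $M$ and every $k>3g-3$, the characteristic homomorphism $H^k(\Gamma;M)\to H^k(B;M)$ is zero.*

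*Proof.* The homomorphism factors through the cohomology of the monodromy group $\Delta$. As in (5.3), the Ceresa class vanishes on $\Delta$. By (6.2) and a transfer argument, $H^k(\Delta;M)=0$ for $k>3g-3$. ∎

**(6.4) Corollary.** *Let $\Gamma_\iota\subset\Delta\subset\Gamma$. If $\Delta$ has infinite index in $\Gamma$, then its virtual cohomological dimension is $3g-3$ and $\Delta\backslash\mathcal T$ is Stein. Otherwise that dimension is $4g-5$ and $\Delta\backslash\mathcal T$ is not Stein.*

*Proof.* In the first case $\Gamma_\iota$ has finite index in $\Delta$ by (3.2). The barycentre of the finite orbit $\Delta*u_\iota$ is then a rational point fixed by $\Delta$, so (5.1) and (6.2) apply. In the second case the dimension is given by Harer's theorem, and $\Delta\backslash\mathcal T$ contains a complete curve. ∎

**(6.5)** The proof of (6.1) applies to any group of mapping classes with a central element that acts as $-1$ on $H$. All such groups therefore have Stein quotients.

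**(6.6)** Two questions remain open.

For a general $u\in U_{\mathbb Q}$ we only know that the virtual cohomological dimension of $\Gamma_u$ lies between $2g-3$ and $3g-3$. The lower bound comes from the inclusion $\mathcal K\subset\Gamma_u$.

We have also not determined the effect of the vanishing of the Earle class alone. The stabilizer in $\Gamma(S,\{p\})$ of a framing of $S-\{p\}$ is a group of this kind. Our proof uses the Ceresa class in an essential way and does not apply to it.
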